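\documentclass[a4paper]{article}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bil}{\mathcal{B}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\Lil}{\mathcal{L}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\Sil}{\mathcal{S}}
\newcommand{\Til}{\mathcal{T}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{Hub dynamics in deterministic chaotic networks:\\ mean-field and fluctuations without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
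\begin{document}
\maketitle

\textbf{Abstract.} We consider analytic expanding circle maps coupled, without noise, on star and power-law networks. For an open and dense set of analytic coupling functions and for every coupling strength, we prove that all nodes follow their mean-field maps for times exponentially long in the largest degree. Nothing is assumed about the dynamics of these maps, which may have neutral orbits and critical points. Throughout this time range the fluctuations obey Gaussian tail bounds and, unless the degree distribution is very heavy-tailed, a central limit theorem. The proof shows that the poorly connected nodes act on the hubs as noise, although the hubs act back on them. We also show that almost sure reduction in infinite time is false: by an arbitrarily weak feedback, one hub can stabilize arbitrarily many doubling maps.

\tableofcontents

\section{Introduction}
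In a heterogeneous network a few hubs coexist with a large number of poorly connected nodes. When the units are chaotic and each link is weak, a hub receives the average of many nearly independent signals. One therefore expects it to follow a one-dimensional map, its \emph{mean-field reduction}, up to a small noise. The difficulty is that the hub also acts on the nodes that produce this average, and chaos amplifies its action to order one in logarithmic time.

The reduction was studied on oriented networks in \cite{PvSL}. Pereira, van Strien and Tanzi \cite{PvST} proved it over exponentially long times for linear expanding node maps, when all reduced maps are hyperbolic and a gap separates high from low degrees. Bian, Lamb and Pereira \cite{BLP} argued that neither hypothesis should be needed. They removed both, and described the fluctuations, for nodes that are contractions driven by independent external noise. For expanding nodes their method requires a shadowing orbit to be statistically typical, a problem which they left open. Results on finite globally coupled systems likewise rely on uniform expansion of the whole system \cite{ETT}, on a fixed time horizon \cite{Cheng}, or on external noise \cite{TT}.

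For deterministic chaotic networks this leaves three questions.
\begin{itemize}
\item[] i) Hyperbolicity. Does the reduction hold when the reduced maps are arbitrary, in particular on power-law networks, where many different reduced maps occur at once?
\item[] ii) Fluctuations. How rare are the large fluctuations, and are the typical ones Gaussian?
\item[] iii) Infinite time. Does almost every orbit obey the reduction with asymptotic frequency close to one, as it does for random contractions?
\end{itemize}
We answer the first two questions for analytic systems with a generic coupling function, and we show that the answer to the third is negative. Subsection \ref{sec:setup} describes the model. Subsection \ref{sec:star} treats the star, on which all the main ideas are visible, and subsection \ref{sec:PL} treats power-law networks.

\subsection{Network dynamical system}\label{sec:setup}
Let $G$ be an undirected graph on $N$ nodes, with adjacency matrix $A$, neighborhoods $\Nil_i$, degrees $k_i$ and largest degree $\Delta$. Let $f$ be a real-analytic map of $\T=\R/\Z$ with $f'>1$. We denote its degree by $d$, and write $m$ both for its absolutely continuous invariant probability measure and for the density of that measure. At coupling strength $\alpha>0$ the nodes evolve by
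\begin{equation}\label{eq:network}
x_i^{t+1}=f(x_i^t)+\frac{\alpha}{\Delta}\sum_{j=1}^N A_{ij}h_i(x_i^t,x_j^t)\mod 1,\qquad i=1,\dots,N,
\end{equation}
where the $h_i:\T^2\to\R$ are real-analytic. In Theorems A and C all nodes use the same function $h$. The only randomness is in the initial condition, whose law is $\Prob:=m^{\otimes N}$. For linear $f$ this is Lebesgue measure.

Put $\bar h_i(z,y):=h_i(z,y)-\int h_i(z,\cdot)\dd m$. Then $x_i^{t+1}=g_i(x_i^t)+\xi_i^t$, where the \emph{reduced map} and the \emph{fluctuation} of node $i$ are
\[
g_i(z):=f(z)+\alpha\frac{k_i}{\Delta}\int_\T h_i(z,y)\dd m(y),\qquad
\xi_i^t:=\frac{\alpha}{\Delta}\sum_{j\in\Nil_i}\bar h_i(x_i^t,x_j^t).
\]
Our one condition on the coupling excludes time-dependent coboundaries. It does not involve $\alpha$.

\begin{defn}\label{def:nondeg}
A function $h$ is \emph{degenerate} if there are $z_n\in\T$ and $\tau_n\in[-1,1]$ with $\tau_1=1$, and $\psi_n\in C^1(\T)$ with $\sup_{n\ge0}\|\psi_n'\|_\infty<\infty$, such that
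\[
\tau_n h(z_n,\cdot)=\psi_{n-1}\circ f-\psi_n+\mathrm{const}_n,\qquad n\geq1.
\]
Otherwise $h$ is \emph{non-degenerate}.
\end{defn}

\begin{eg}
Non-degeneracy is open and dense for every $f$, see Proposition \ref{prop:generic}. For $f(x)=2x$ it holds for $h(x,y)=\sin2\pi(y-x)$, and for $h(x,y)=\sin2\pi y+\psi(x)$ with any $\psi$. The latter family realizes every analytic circle map of degree two as a reduced map. The choice $\psi(x)=-\sin2\pi x$ is the main example of \cite{PvST}, with
\[
g_i(z)=2z-a_i\sin2\pi z,\qquad a_i=\alpha k_i/\Delta .
\]
This map is expanding for $a_i<1/2\pi$, has a neutral fixed point at $a_i=1/2\pi$, and has critical points for $a_i\geq1/\pi$.
\end{eg}

\subsection{Dynamics on the star network}\label{sec:star}
Let $G$ consist of one hub joined to $L=N-1$ leaves, and write $\xi^t$ for the fluctuation of the hub. We denote the standard normal distribution function by $\mathsf N$.

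\subsubsection{Statement of main result on the star network}

\textbf{Theorem A: hub dynamics in the deterministic star network.} \textit{Let $h$ be non-degenerate and let $\alpha>0$ be arbitrary. There are $c,C>0$ such that the following hold whenever $L\geq C$ and $CL^{-1/2}\log L\leq\varepsilon\leq1$.
\begin{enumerate}
\item[$\mathrm{(i)}$] \textbf{Frequency of large fluctuations:} for $1\le T\leq e^{cL}$,
\[
\Prob\Big\{\tfrac1T\#\{t<T:|\xi^t|>\varepsilon\}\leq e^{-cL\varepsilon^2}\Big\}\geq1-e^{-cL\varepsilon^2}.
\]
\item[$\mathrm{(ii)}$] \textbf{Long time windows:} for $t_0\leq e^{cL}$ and $1\le T\leq e^{cL\varepsilon^2}$,
\[
\Prob\Big\{\max_{t_0\leq t<t_0+T}|\xi^t|\leq\varepsilon\Big\}\geq1-e^{-cL\varepsilon^2}.
\]
\item[$\mathrm{(iii)}$] \textbf{Gaussian fluctuations:} if $h(x,y)=\phi(y)+\psi(x)$ and $\varsigma^2=\mathrm{Var}_m(\phi)$, then for all $t\leq e^{cL}$,
\[
\sup_{s\in\R}\Big|\Prob\big\{\xi^t\leq s\alpha\varsigma L^{-1/2}\big\}-\mathsf N(s)\Big|\leq CL^{-1/4}\log^2L .
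\]
\end{enumerate}}

\textbf{Main ideas of proof for Theorem A.} The hub may expand faster than the leaves at one time and pass through a critical point at the next. Invariant cone fields are therefore not available, and we work with the law of the network instead of its orbits.
\begin{enumerate}
\item The present state of the leaves has $d^L$ possible immediate pasts, which send the hub to different places. We show that their contributions cancel: starting from a nearly independent law of the leaves, the Fourier mode $\eta$ of the hub is damped by $\exp(-c\min\{\eta^2/L,L\})$.
\item We discard the hub modes $|\eta|>L$ after each step. The truncated law stays analytic in the leaf variables, so it is a signed combination of bumps of polynomial width.
\item Along any prescribed path of the hub, a bump relaxes to a nearly independent law in $O(\log L)$ steps. Summing over all hub paths and all retained modes during these steps costs only $\exp(C\log^2L)$. By step 1, the next truncation then has exponentially small error, and the argument can be repeated exponentially often.
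\end{enumerate}
The cancellation between inverse branches in step 1 follows ideas of Dolgopyat \cite{Dol} and Tsujii \cite{Tsu}. Here it has to be multiplied over many interacting nodes. That many chaotic units can regularize a macroscopic variable as noise would was argued, heuristically and numerically, by Wormell and Gottwald \cite{WG1,WG2}. The use of bad sets is taken from \cite{PvST,BLP}.

\subsubsection{Failure of the reduction in asymptotic time}
For random contractions, the bound in (i) holds with probability one as $T\to\infty$ \cite[Theorem A]{BLP}. The same is true for expanding leaves that do not feel the hub, by Birkhoff's theorem. The slightest feedback can destroy this.

\textbf{Theorem B: one hub can stabilize all its leaves.} \textit{Let $f(x)=2x$, $\alpha=1$ and
\[
h_\vartheta(x,y):=\vartheta+4\sin2\pi(x-\tfrac38)+\tfrac14\cos2\pi y .
\]
For every sufficiently large $L$ and every $\delta>0$, there are $\vartheta\in[0,1]$ and a real trigonometric polynomial $h_*$, bounded by $\delta$ on $\{|\mathrm{Im}\,x|,|\mathrm{Im}\,y|\leq\frac14\}$, with the following property. If the hub uses $h_\vartheta$ and the leaves use $h_*$, then the star has an attracting periodic orbit, and on a non-empty open set of initial conditions
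\[
\tfrac15<\xi^t<\tfrac13\qquad\text{for all }t\geq0 .
\]
The same conclusion holds with one $C^\infty$ coupling function common to all nodes, whose derivatives of each order are bounded independently of $L$.}

The analytic systems of Theorem B satisfy the conclusions of Theorem A with constants independent of $L$ and of $\delta\le 1$, by Theorem \ref{thm:main}. Thus the exceptional set in (i) is exponentially small, but it need not become null as $T\to\infty$. In particular, the typicality hypothesis of \cite{BLP} can fail on an open set for deterministic expanding nodes. The proof uses pole placement, as in the control of chaos \cite{RGOD}, with the hub as controller.

\subsection{Dynamics on power-law networks}\label{sec:PL}
Fix $\beta>2$ and weights $w_i\asymp(N/i)^{1/(\beta-1)}$, $i=1,\dots,N$. In the Chung--Lu graph \cite{CL}, distinct nodes $i,j$ are joined independently with probability $p_{ij}=\min\{1,w_iw_j/\sum_lw_l\}$. This includes the power-law model of \cite{BLP} with fixed mean degree.

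\textbf{Theorem C: hub dynamics in the deterministic power-law network.} \textit{Let $h$ be non-degenerate, let $\alpha>0$ be arbitrary, and fix $c_{\rm hub}\in(0,1)$. There are $c,C>0$ such that, with probability tending to one as $N\to\infty$, the graph has $\Delta\asymp N^{1/(\beta-1)}$ and the following hold for $C\Delta^{-\min\{1/2,\beta-2\}}\log\Delta\leq\varepsilon\leq1$.
\begin{enumerate}
\item[$\mathrm{(i)}$] \textbf{Frequency of large fluctuations:} for $1\le T\leq e^{c\Delta}$,
\[
\Prob\Big\{\tfrac1T\#\{t<T:\max_{1\le i\le N}|\xi_i^t|>\varepsilon\}\leq e^{-c\Delta\varepsilon^2}\Big\}\geq1-e^{-c\Delta\varepsilon^2}.
\]
\item[$\mathrm{(ii)}$] \textbf{Long time windows:} for $t_0\leq e^{c\Delta}$ and $1\le T\leq e^{c\Delta\varepsilon^2}$,
\[
\Prob\Big\{\max_{1\le i\le N}\ \max_{t_0\leq t<t_0+T}|\xi_i^t|\leq\varepsilon\Big\}\geq1-e^{-c\Delta\varepsilon^2}.
\]
\item[$\mathrm{(iii)}$] \textbf{Gaussian fluctuations:} if $\beta>5/2$ and $h,\varsigma$ are as in Theorem A (iii), then for all $t\leq e^{c\Delta}$ and all $i$ with $k_i\geq c_{\rm hub}\Delta$,
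\[
\sup_{s\in\R}\Big|\Prob\big\{\xi_i^t\leq s\alpha\varsigma k_i^{1/2}\Delta^{-1}\big\}-\mathsf N(s)\Big|\leq C\Delta^{-\min\{1,2\beta-5\}/4}\log^3\Delta .
\]
\end{enumerate}}

\textbf{Main ideas of proof for Theorem C.} Only boundedly many nodes have degree above a small multiple of $\Delta$. All other nodes, including those of intermediate degree, form a weakly coupled expanding system which takes the place of the leaves. The cancellation for each hub comes from its neighbors of bounded degree.

\begin{rem}[Scope]
Unlike \cite{PvST}, we need analyticity, non-degeneracy and a bounded number of hubs. We do not estimate the size of the basin in Theorem B, and we do not know whether that theorem holds with a single, uniformly analytic coupling function.
\end{rem}

Section \ref{sec:reduction} states a reduction theorem for locally star-like networks and proves its tail bound. Section \ref{sec:examples} verifies the hypotheses on the coupling and on the graph, and proves Theorem B. Appendix \ref{sec:appendix} proves the Gaussian limit and deduces Theorems A and C.

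\section{Dimensional reduction}\label{sec:reduction}
We absorb $\alpha$ into the coupling functions, so that $\alpha=1$. Write $S_\rho:=\{u\in\mathbb C:|\mathrm{Im}\,u|<\rho\}$.

\begin{defn}[Locally star-like network]
Given $\kappa\in(0,1)$, let $\Hil:=\{i:k_i>\kappa\Delta\}$ be the set of \emph{hubs}, and call its complement $\Bil$ the \emph{bulk}. The graph is \emph{$(\kappa,Q)$-locally star-like} if $N\leq\Delta^Q$, $\#\Hil\leq Q$, and every hub has at least $\Delta/Q$ \emph{private neighbors}, meaning neighbors of degree at most $Q$ that are adjacent to no other hub.
\end{defn}

This is a variant of the notion in \cite{BLP}. The systematic error of the mean-field is measured by
\[
\gamma:=\max_i\Delta^{-2}\sum_{j\in\Nil_i}k_j\in[\Delta^{-1},1].
\]
We make two assumptions on the coupling.
\begin{enumerate}
\item[(D1)] Every $h_i$ is holomorphic and bounded by $\Gamma$ on $S_\rho^2$.
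\item[(D2)] For $i\in\Hil$, $h_i$ belongs to a fixed $C^1$-compact set $\Kil$ of non-degenerate functions satisfying (D1).
\end{enumerate}

\begin{theorem}[Reduction theorem on a locally star-like network]\label{thm:main}
There is $\kappa=\kappa(f,\rho,\Gamma)\in(0,1)$ such that for all $Q$ and $\Kil$ there are $c,C>0$ with the following property. Assume (D1--2), let $G$ be $(\kappa,Q)$-locally star-like with $\Delta\geq C$, and let $0\le t\leq e^{c\Delta}$.
\begin{enumerate}
\item[$\mathrm{(i)}$] If $C(\gamma+\Delta^{-1/2}\log\Delta)\leq\varepsilon\leq1$, then $\Prob\{\max_i|\xi_i^t|>\varepsilon\}\leq e^{-c\Delta\varepsilon^2}$.
\item[$\mathrm{(ii)}$] If $k_i\geq\Delta/Q$, and $\phi\in C(\T)$ has mean $0$ and variance $1$ under $m$, then
\[
\sup_{s\in\R}\Big|\Prob\Big\{k_i^{-1/2}\sum_{j\in\Nil_i}\phi(x_j^t)\leq s\Big\}-\mathsf N(s)\Big|\leq C_\phi\,\Delta^{1/4}\gamma^{1/2}\log^2\Delta ,
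\]
where $C_\phi$ depends also on $\|\phi\|_\infty$.
\end{enumerate}
\end{theorem}

Below, $c,C$ and the $O(\cdot)$ constants depend only on $f,\rho,\Gamma,\Kil,Q$, and $\Delta$ is large. Vectors carry the maximum norm $|\cdot|$ unless the $\ell^1$ norm $|\cdot|_1$ is indicated. We identify $f$ with a fixed lift to $\R$, so that $f^{-n}(u+d^n)=f^{-n}(u)+1$.

We use two classical facts about $f$. The density $m$ is positive and analytic \cite{Krz}. The transfer operator $P$ of $f$ relative to $m$, which satisfies $P(g\circ f)=g$, has a spectral gap \cite[Chapter 2]{Bal}:
\begin{equation}\label{eq:gap}
\Big\|P^ng-\int g\dd m\Big\|_{C^1}\leq C\theta_1^n\|g'\|_\infty,\qquad\theta_1<1 .
\end{equation}

\subsection{The bulk driven by the hubs}
Write states as $(x,z)\in\T^\Bil\times\T^\Hil$, and the lift of the network map as
\[
(x,z)\mapsto(F_z(x),Z_z(x)).
\]
Put $\delta_j:=(k_j+1)/\Delta$ and $\mu:=m^{\otimes\Bil}$. Note that $\delta_j\le2\kappa$ and $|\partial_jZ_z|\leq C/\Delta$ for $j\in\Bil$, and that $\sum_{j\in\Nil_i}\delta_j\leq2\Delta\gamma$ for every $i$.

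\subsubsection{Inverse branches}
Choose $r<\rho/2$ and $\theta_0<\theta<1$ such that $f$, $f^{-1}$ and $\log m$ are holomorphic near $\overline{S_{2r}}$, with $|1/f'|\le\theta_0$ and $|(f^{-1})'|\leq\theta_0$ there. The next lemma fixes $\kappa$.

\begin{lemma}\label{lem:inverse}
If $\kappa$ is small, then for $z\in S_r^\Hil$ the map $F_z$ has a right inverse $Y_z:S_r^\Bil\to S_{\theta r}^\Bil$. It is jointly holomorphic, $1$-periodic in $z$, and satisfies $Y_z(X+da)=Y_z(X)+a$ for $a\in\Z^\Bil$. For real $z$ it restricts to the inverse of $F_z:\R^\Bil\to\R^\Bil$. Moreover, the following hold on $S_r^\Bil\times S_r^\Hil$.
\begin{enumerate}
\item[(a)] $(DF_z)^{-1}$ has norm at most $\theta$ on $\ell^1$ and on $\ell^\infty$. Entrywise, $|(DF_z)^{-1}-\mathrm{diag}(1/f'(x_j))|\leq E$, for a constant symmetric matrix $E$ whose $j$-th row sum is at most $C\delta_j$.
\item[(b)] $\ell_z:=\log\det DF_z$ satisfies $\partial_j\ell_z=(f''/f')(x_j)+O(\delta_j)$ and $\partial_{z_i}\ell_z=O(1)$.
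\item[(c)] If $Y$ is a composition of $n$ maps $Y_z$ with real parameters and $X$ is real, then
\[
|Y(X)_j-f^{-n}(X_j)|\leq C\delta_j,\qquad|\partial_jY(X)-(f^{-n})'(X_j)e_j|_1\leq Cn\theta^n\delta_j .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F_z=f+b_z$, with $f$ acting coordinatewise. Then $|b_z|\leq\Gamma\kappa$ and, entrywise,
\[
|Db_z|\leq E_0:=C\Delta^{-1}\big(\mathrm{diag}(k_j)+A|_{\Bil\times\Bil}\big).
\]
The matrix $E_0$ is symmetric, with $j$-th row sum at most $C\delta_j\leq2C\kappa$. For small $\kappa$, the map $x\mapsto f^{-1}(X-b_z(x))$ is a contraction of the closure of $S_r^\Bil$ into $S_{\theta r}^\Bil$. Its fixed point is $Y_z(X)$, and the stated symmetries follow from uniqueness. The Neumann series gives (a) with $E=\sum_{n\geq1}E_0^n$.

For (b) use $\partial\ell_z=\mathrm{tr}((DF_z)^{-1}\partial DF_z)$. The absolute values of all entries of $\partial_jDb_z$ sum to $O(\delta_j)$, and those of $\partial_{z_i}Db_z$ sum to $O(1)$. In (c), each further inverse step multiplies both errors by at most $\theta$. It adds $O(\delta_j)$ to the first and, by (a) and the first bound, $O(\theta^n\delta_j)$ to the second.
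\end{proof}

Let $\Lil_z$ be the transfer operator of $F_z$ relative to Lebesgue measure on $\T^\Bil$. Given a hub path $z^0,\dots,z^{k-1}$, a positive function $w_0$ and real potentials $V_s$, define
\begin{equation}\label{eq:recursion}
w_{s+1}:=\Lil_{z^s}(e^{V_s}w_s).
\end{equation}
With $X^k:=X$ and $X^s:=Y_{z^s}(X^{s+1})$, this gives
\begin{equation}\label{eq:branches}
w_k(x)=\sum_{a\in(\Z/d^k\Z)^\Bil}e^{H(x+a)},\qquad H(X):=\log w_0(X^0)+\sum_{s<k}(V_s-\ell_{z^s})(X^s).
\end{equation}
The counterpart of $H$ for an isolated node is $H_k^\circ(u):=\log[m(f^{-k}u)(f^{-k})'(u)]$. It satisfies
\begin{equation}\label{eq:single}
\sum_{a\in\Z/d^k\Z}e^{H_k^\circ(u+a)}g(f^{-k}(u+a))=m(u)P^kg(u).
\end{equation}

\subsubsection{Nearly independent densities}
For a positive function $w$ on $\T^\Bil$, let
\[
U_j(w):=\sup|\partial_j\log(w/\mu)|.
\]
Upper bounds on $U_j$ are preserved under positive linear combinations. Suppose that $\max_lU_l(w_0)\leq C_0$, and that $|\partial_lV_s|\leq\varpi\leq1$ for all $l,s$. The chain rule and Lemma \ref{lem:inverse} then give, for real $X$ and with $C$ depending also on $C_0$,
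\begin{equation}\label{eq:star}
|\partial_jH(X)-(H_k^\circ)'(X_j)|\leq(f^{-k})'(X_j)\,U_j(w_0)+C(\delta_j+\varpi).
\end{equation}
A \emph{bump} is a translate of the probability density $\chi(x)\propto\exp(N^{10}\sum_{j\in\Bil}\cos2\pi x_j)$.

\begin{lemma}[Relaxation]\label{lem:relax}
There are $C_1$ and $K_0=O(\log\Delta)$, with $\theta^{K_0}N^{10}\le1$, such that the following holds. Suppose that $|\partial_lV_s|\leq\varpi\leq1$ for all $l,s$, and that either $w_0=\mu$, or $w_0$ is a bump and $k\geq K_0$. Then $w=w_k$ satisfies
\begin{equation}\label{eq:regular}
U_j(w)\leq C_1(\delta_j+\varpi)\qquad\text{for all }j\in\Bil .
\end{equation}
\end{lemma}

We call a positive function satisfying (\ref{eq:regular}) \emph{$\varpi$-regular}.

\begin{proof}
By Lemma \ref{lem:inverse}, $|\partial_jH|\leq\theta^k\sup|\nabla\log w_0|+C$. Hence $\max_lU_l(w_k)\leq C_0$ for all $k$ if $w_0=\mu$, and as soon as $\theta^kN^{10}\leq1$ if $w_0$ is a bump.

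Take such a $k$, and apply (\ref{eq:branches}) to the next $n$ steps, starting from $w_k$. Freeze all coordinates of $X$ other than $X_j$, and define a $1$-periodic function $g$ by $g(f^{-n}X_j)=\exp(H(X)-H_n^\circ(X_j))$. By (\ref{eq:star}),
\[
\|(\log g)'\|_\infty\leq U_j(w_k)+C(n)(\delta_j+\varpi),
\]
where we may take $C(n)$ increasing in $n$. By (\ref{eq:single}), the sum over $a_j$ in (\ref{eq:branches}) equals $m(x_j)P^ng(x_j)$. By (\ref{eq:gap}), if $\|(\log g)'\|_\infty\leq C_0+1$ then
\[
\|(\log P^ng)'\|_\infty\leq C'\theta_1^n\|(\log g)'\|_\infty .
\]
Fix $n$ with $C'\theta_1^n\leq\frac12$. If $C(n)(\delta_j+\varpi)>1$, the claim for this $j$ follows from $U_j\leq C_0$. Otherwise we sum over the remaining $a_l$ and obtain
\[
U_j(w_{k+n})\leq\tfrac12\big(U_j(w_k)+C(n)(\delta_j+\varpi)\big).
\]
For fewer than $n$ steps the same bound holds with $C'$ in place of $\frac12$. Now iterate, using $U_j(\mu)=0$ in the first case and $\delta_j\geq1/\Delta$ in the second.
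\end{proof}

\begin{lemma}[Size of bad sets]\label{lem:bad}
Let $x$ have a $\varpi$-regular probability density. Let $J\subset\Bil$, and let $|\phi_j|\leq1$ with $\int\phi_j\dd m=0$. For $s>0$, the probability that
\[
\Big|\sum_{j\in J}\phi_j(x_j)\Big|>s+C\sum_{j\in J}(\delta_j+\varpi)
\]
is at most $2\exp(-s^2/(2\#J))$. Moreover, $x$ can be coupled with $\tilde x$ of law $\mu$ so that, for each $j$, $x_j\neq\tilde x_j$ with probability at most $C(\delta_j+\varpi)$.
\end{lemma}

\begin{proof}
Given all other coordinates, and hence given any set of them, $x_j$ has density $m\,e^{O(\delta_j+\varpi)}$. Reveal the coordinates one at a time. The Azuma--Hoeffding inequality gives the first claim, and successive maximal couplings give the second.
\end{proof}

\subsection{Decay of Fourier coefficients}

\subsubsection{Transversality}
Given $h$ and sequences $(z_n)$, $(\tau_n)$, put
\[
D(u):=\sum_{n\geq1}\tau_n\frac{\mathrm d}{\mathrm du}h(z_n,f^{-n}u),\qquad u\in\R .
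\]

\begin{lemma}\label{lem:uni}
\begin{enumerate}
\item[(a)] A function $h$ is degenerate if and only if $D$ is $1$-periodic for some sequences with $\tau_1=1$ and $|\tau_n|\leq1$.
\item[(b)] There are $\lambda\in(1,1/\theta)$, $c_0\in(0,1)$ and $n_0\ge1$ with the following property. Let $h\in\Kil$, $\tau_1=1$, $|\tau_l|\leq\lambda^{l-1}$, and $\tau_l=0$ for $l>k$. Put $n=\min\{k,n_0\}$. Then there is an interval $I$ of length $c_0$ such that $D(u+b)-D(u)$ has constant sign and modulus at least $c_0$ for $u\in I+d^n\Z$ and $b\in1+d^n\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $h$ is degenerate, the series telescopes to $\psi_0'$. Conversely, let $D_n$ be the series formed from the sequences shifted by $n$, so that $D_0=D$. These functions are uniformly bounded, and
\[
(D_{n-1}\circ f)f'=\tau_n\partial_2h(z_n,\cdot)+D_n .
\]
If $D_0$ is $1$-periodic, then so is every $D_n$, and $\int_0^1D_n=d\int_0^1D_{n-1}$. Boundedness forces these integrals to vanish. Primitives $\psi_n$ of $D_n$ then satisfy Definition \ref{def:nondeg}.

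(b) The triples $(h,(z_n),(\tau_n))$ with $h\in\Kil$, $\tau_1=1$ and $|\tau_n|\leq1$ form a compact space, on which $D\in L^\infty(\R)$ depends continuously. By (a), $\sup_u|D(u+1)-D(u)|\geq c_*>0$ on this space. Replacing $\tau_l$ by $\lambda^{1-l}\tau_l$ changes $D$ by at most $C\sum_l\theta^l(\lambda^{l-1}-1)$. So for $\lambda$ close to $1$, the supremum exceeds $c_*/2$ for all sequences in (b). Finally, $D$ is uniformly Lipschitz, the sum of its first $n$ terms is $d^n$-periodic, and the other terms contribute $O((\lambda\theta)^{n_0})$. Take $n_0$ large and $c_0$ small.
\end{proof}

\subsubsection{Cancellation between branches}
For $\eta\in\Z^\Hil$, define the twisted operator $\Lil_{z,\eta}w:=\Lil_z(e^{-2\pi\ii\eta\cdot Z_z}w)$. It does not increase the $L^1$ norm. Put
\[
K:=K_0+n_0+\lceil\log\Delta/\log\lambda\rceil=O(\log\Delta).
\]
We call $\Til w_0:=\Lil_{z^{k-1},\eta^{k-1}}\cdots\Lil_{z^0,\eta^0}w_0$ \emph{admissible with last frequency $\eta=\eta^{k-1}$} if $|\eta^s|\leq\Delta$ for $s<k-1$, and either $w_0=\mu$ and $k\geq1$, or $w_0$ is a bump and $k=K$. The hub path is arbitrary.

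\begin{prop}[The bulk acts as noise]\label{prop:twist}
Let $\Til w_0$ be admissible with last frequency $\eta$. Then
\begin{equation}\label{eq:decay}
\|\Til w_0\|_1\leq C\exp\big(-c\min\{|\eta|^2/\Delta,\Delta\}\big).
\end{equation}
Moreover, $|\Til w_0|\leq W$ on $\T^\Bil$ for a $0$-regular probability density $W$. If $|\eta|\leq\Delta$, then $\Til w_0$ is holomorphic and bounded by $e^{CN}$ on $S_r^\Bil$.
\end{prop}

\begin{proof}
Let $w_s$ and $H$ be given by (\ref{eq:recursion}--\ref{eq:branches}) with $V_s=0$, and let $W:=w_k$. Then
\[
\Til w_0(x)=\sum_ae^{H(x+a)+\ii\Phi(x+a)},\qquad\Phi(X):=-2\pi\sum_{s<k}\eta^s\cdot Z_{z^s}(X^s).
\]
On $S_r^\Bil$ we have $|\partial_jH|\leq C$, and also $|\partial_jΦ|\leq C$ if $|\eta|\leq\Delta$. Since $W$ is $0$-regular, it is at most $e^{CN}$. This proves the last two claims. We prove (\ref{eq:decay}) in four steps, assuming $\eta\neq0$.

\textbf{I. Choice of a time and a hub.} Let $s_*$ maximize $\lambda^s|\eta^s|$. Then $|\eta^{s_*}|\geq|\eta|$ and $\lambda^{k-1-s_*}\leq\Delta$. The operators after time $s_*$ do not increase the norm, so we may drop them. We can thus assume that
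\[
|\eta^{k-l}|\leq\lambda^{l-1}|\eta|,\qquad l=1,\dots,k,
\]
where now $k\geq K_0+n_0$ if $w_0$ is a bump. With $n:=\min\{k,n_0\}$, both $w_{k-n}$ and $W=w_k$ are $0$-regular, and still $|\partial_jH|\le C$ on $S_r^\Bil$.

Put $\tau:=|\eta|/\Delta$. Since $\lambda\theta<1$, we have $|\partial_j\Phi|\leq C\tau$ on $S_r^\Bil$. Choose a hub $i$ with $|\eta_i|=|\eta|$, and let $J\subset\Bil$ be the set of its private neighbors, so that $\Delta/Q\leq\#J\leq\Delta$. For $j\in J$, only the $i$-th component of $Z_z$ depends on $x_j$, and $\delta_j=O(1/\Delta)$. By Lemma \ref{lem:inverse}(c), for real $X$,
\[
\partial_j\Phi(X)=-2\pi\frac{\eta_i}{\Delta}D(X_j)+O(\tau/\Delta),
\]
where $D$ is formed from $h_i$, $z_l=z_i^{k-l}$ and $\tau_l=\eta_i^{k-l}/\eta_i$ for $l\le k$.

Let $\Psi_b(X):=\Phi(X+b)-\Phi(X)$. Reversing the signs of all frequencies conjugates $\Til w_0$. By Lemma \ref{lem:uni}(b) we may therefore assume that, for $j\in J$,
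\begin{equation}\label{eq:transversal}
\partial_j\Psi_b(X)\geq c_0\tau\qquad\text{whenever }X_j\in I+d^n\Z\text{ and }b_j\in1+d^n\Z .
\end{equation}

\textbf{II. Pairs of branches.} Let $\widetilde W(x):=\prod_{j\in J}m(x_j)\cdot\int W\dd x_J$. This is a probability density. Since $\sum_{j\in J}U_j(W)\leq C$, we have $W\leq C\widetilde W$. By Cauchy--Schwarz,
\begin{equation}\label{eq:pairs}
\|\Til w_0\|_1^2\leq\int\frac{|\Til w_0|^2}{\widetilde W}
=\sum_{b\in(\Z/d^k\Z)^\Bil}\int_{(\R/d^k\Z)^\Bil}e^{\Lambda_b(X)+\ii\Psi_b(X)}\dd X,
\end{equation}
where $\Lambda_b(X):=H(X)+H(X+b)-\log\widetilde W(X)$. Let $\mathsf M$ be the positive measure on pairs $(X,b)$ with density $e^{\Lambda_b(X)}$. Its mass is $\int W^2/\widetilde W\leq C$.

\textbf{III. Most pairs are transversal at many nodes.} Let $I'$ be the middle third of $I$. Let $q(X,b)$ be the number of $j\in J$ with $X_j\in I'+d^n\Z$ and $b_j\in1+d^n\Z$. It depends only on $(X,b)$ modulo $d^n$.

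The image of $\mathsf M$ modulo $d^n$ has density $e^{H_1(X)+H_1(X+b)}/\widetilde W(X)$, where $H_1$ is the function (\ref{eq:branches}) for the last $n$ steps, started from $w_{k-n}$. By (\ref{eq:star}), $\partial_jH_1=(H_n^\circ)'(X_j)+O(1/\Delta)$ for $j\in J$. The period $d^n$ is bounded, so $H_1(X)-\sum_{j\in J}H_n^\circ(X_j)$ varies by $O(1)$ as $X_J$ varies.

Hence, given the coordinates outside $J$, the law of $(X_j,b_j)_{j\in J}$ modulo $d^n$ is at most $C$ times a product of copies of
\[
e^{H_n^\circ(u)+H_n^\circ(u+b)}m(u)^{-1}\dd u\qquad\text{on }(\R/d^n\Z)\times(\Z/d^n\Z).
\]
By (\ref{eq:single}) this is a probability measure. It gives $I'\times\{1\}$ mass at least a constant $p>0$. Hoeffding's inequality yields
\begin{equation}\label{eq:few}
\mathsf M\{q\leq p\,\#J/2\}\leq Ce^{-c\Delta}.
\end{equation}

\textbf{IV. Deformation of the contour.} Let $\omega:\R\to[0,1]$ be smooth, $d^n$-periodic, supported in $I+d^n\Z$, equal to $1$ on $I'$, and such that $|\omega'|\leq C$. For small $\sigma>0$, put $y_j:=\sigma\omega(X_j)$ if $j\in J$ and $b_j\in1+d^n\Z$, and $y_j:=0$ otherwise.

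The integrand in (\ref{eq:pairs}) is periodic and holomorphic in $X_J\in S_r^J$. By Cauchy's theorem in one variable at a time, we may replace $X$ by $X+\ii y$. The Jacobian is a product of at most $\Delta$ factors $1+\ii\sigma\omega'(X_j)$, so its modulus is at most $e^{C\sigma^2\Delta}$. For $j\in J$ and $t\in[0,1]$, the Schwarz lemma on the complex line through $X$ in direction $y$ gives
\[
|\partial_j\Lambda_b(X+\ii ty)-\partial_j\Lambda_b(X)|\leq C\sigma,\qquad
|\partial_j\Psi_b(X+\ii ty)-\partial_j\Psi_b(X)|\leq C\tau\sigma .
\]
The derivatives at $X$ are real. Integrating in $t$ and using (\ref{eq:transversal}), we get for small $\sigma$
\[
\mathrm{Re}\,\Lambda_b(X+\ii y)\leq\Lambda_b(X)+C\sigma^2\Delta,\qquad
\mathrm{Im}\,\Psi_b(X+\ii y)\geq\tfrac12c_0\tau\sigma\,q(X,b).
\]
Together with (\ref{eq:few}), this gives
\[
\|\Til w_0\|_1^2\leq Ce^{C\sigma^2\Delta}\big(e^{-c\tau\sigma\Delta}+e^{-c\Delta}\big).
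\]
Choose $\sigma=\sigma_0\min\{\tau,1\}$ with a small constant $\sigma_0$ to obtain (\ref{eq:decay}).
\end{proof}

\subsubsection{Critical points and very high modes}
The bound (\ref{eq:decay}) is not summable over $\eta$, so very high modes need a separate argument. The Jacobian determinant of the network map is analytic with mean $d^N$, hence non-zero almost everywhere. The network map therefore has a transfer operator $\Lil$ on $L^1(\T^N)$, of norm one.

\begin{lemma}\label{lem:modulus}
There is $c\in(0,1)$ such that, for smooth $v$ and $\zeta\in\R^\Hil$ with $|\zeta|\leq1$,
\[
\|\Lil v(\cdot,\cdot+\zeta)-\Lil v\|_1\leq CN|\zeta|^c\|v\|_{W^{1,1}} .
\]
Here $\|v\|_{W^{1,1}}$ is the sum of the $L^1$ norms of $v$ and of its first partial derivatives.
\end{lemma}

\begin{proof}
Let $M:=\#\Hil\in[1,Q]$. For $X\in(\R/d\Z)^\Bil$, put
\[
R_X(z):=Z_z(Y_zX),\qquad v_X(z):=v(Y_zX,z)e^{-\ell_z(Y_zX)}.
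\]
For a test function $\psi$, a change of variables gives $\int\psi\Lil v=\iint\psi(X,R_X(z))v_X(z)\dd z\dd X$. By Lemma \ref{lem:inverse}(a,b), $\int\|v_X\|_{W^{1,1}}\dd X\leq CN\|v\|_{W^{1,1}}$.

The map $R_X(z)-dz$ is periodic, holomorphic and bounded by $C$ on $S_r^\Hil$. So $\det DR_X$ is bounded by $C$ on $S_{r/2}^\Hil$ and has mean $d^M\geq1$ on $\T^\Hil$. We recall a consequence of Cartan's estimate \cite[Lecture 11]{Lev}. If a function is holomorphic and bounded by $C$ in a fixed neighborhood of a segment, and has modulus at least $1$ at a point of the segment, then the subset of the segment where its modulus is at most $s$ has length at most $C's^{c}$. We apply this in polar coordinates around a maximum point of $\det DR_X$. It follows that $O_s:=\{z:|\det DR_X(z)|\leq2s\}$ has volume at most $Cs^c$.

Let $\omega$ be a cutoff which vanishes where $|\det DR_X|\leq s$, equals $1$ outside $O_s$, and has $|\nabla\omega|\leq C/s$. The H\"older and Sobolev inequalities on $\T^M$ give $\|(1-\omega)v_X\|_1\leq Cs^{c/M}\|v_X\|_{W^{1,1}}$. For smooth $\psi$ with $|\psi|\leq1$, integration by parts gives
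\[
\Big|\frac{\mathrm d}{\mathrm dt}\int\psi(X,R_X(z)-t\zeta)\,\omega v_X\dd z\Big|
\leq\big\|\mathrm{div}\big(\omega v_X(DR_X)^{-1}\zeta\big)\big\|_1\leq C|\zeta|s^{-2}\|v_X\|_{W^{1,1}} .
\]
Take $s=|\zeta|^{1/3}$, and integrate over $t\in[0,1]$ and over $X$.
\end{proof}

\subsection{Proof of reduction theorem on a locally star-like network}
Let $u_t:=\Lil^tm^{\otimes N}$ be the density of the network at time $t$. Write $\hat v(x,\eta)$ for the Fourier coefficients of $v$ in $z$, and $\Pi$ for the projection onto the modes $|\eta|\leq\Delta$. Define the truncated evolution by
\[
v_0:=u_0,\qquad v_t:=\Pi\Lil v_{t-1}.
\]

\begin{prop}\label{prop:induction}
There are $c_1>0$ and $B=\exp(C\log^2\Delta)$ such that, for $1\leq t\leq e^{c_1\Delta}$:
\begin{enumerate}
\item[(a)] $\|u_t-v_t\|_1\leq te^{-2c_1\Delta}$;
\item[(b)] for real $z$, the function $v_t(\cdot,z)$ is holomorphic and bounded by $e^{N^2}$ on $S_r^\Bil$;
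\item[(c)] $\|\hat v_t(\cdot,\eta)\|_1\leq Be^{-c|\eta|^2/\Delta}$;
\item[(d)] $|\hat v_t(\cdot,0)|\leq BW+e^{-N}$ for a $0$-regular probability density $W$.
\end{enumerate}
\end{prop}

\begin{proof}
Items (a) and (b) hold at time $0$. We assume them at all times $s<t$, so that in particular $\|v_s\|_1\leq2$. No constant below depends on $t$ or on $c_1$, which is chosen at the end.

\textbf{I. Decomposition into bumps.} Let $p_s$ be the part of the Fourier series of $v_s$ in $x$ with frequencies of maximum norm at most $N^3$. By (b), the coefficient of frequency $\nu\in\Z^\Bil$ is at most $e^{N^2-2\pi r|\nu|_1}$. Hence
\begin{equation}\label{eq:tail}
|v_s-p_s|\leq e^{-cN^3}\qquad\text{on }S_{\theta r}^\Bil\times\T^\Hil .
\end{equation}
Every function $p$ with this frequency support satisfies Bernstein's inequality $\|\partial_jp\|_1\leq2\pi N^3\|p\|_1$. Each coordinate has first absolute moment $O(N^{-5})$ under $\chi$. So convolution in $x$ satisfies
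\begin{equation}\label{eq:bump}
\|\chi*p-p\|_1\leq CN^{-1}\|p\|_1 .
\end{equation}
A Neumann series now gives $p_s=\chi*q_s$ with $\|q_s\|_1\leq2\|p_s\|_1\leq6$. Thus $p_s(\cdot,z)$ is a signed combination of bumps.

We also have $\|v_s\|_{W^{1,1}}\leq N^C$. This is clear for $s=0$. For $s\geq1$ it follows from Bernstein's inequality in $x$ and in $z$, and Cauchy's estimate applied to (\ref{eq:tail}).

\textbf{II. Looking back $K$ steps.} For any $v$ we have $\widehat{\Lil v}(\cdot,\eta)=\int\Lil_{z,\eta}v(\cdot,z)\dd z$. With $k:=\min\{t,K\}$ and $\eta^{k-1}:=\eta$, iteration gives
\[
\widehat{\Lil v_{t-1}}(\cdot,\eta)=\sum_{|\eta^0|,\dots,|\eta^{k-2}|\leq\Delta}\int
e^{2\pi\ii\sum_{s<k-1}\eta^s\cdot z^{s+1}}\,\Til\big[v_{t-k}(\cdot,z^0)\big]\dd z^0\cdots\mathrm dz^{k-1}.
\]
The sum has at most $(2\Delta+1)^{QK}$ terms. If $k=t$, then $v_0(\cdot,z^0)=m^{\otimes\Hil}(z^0)\mu$. Otherwise we insert the decomposition from Step I.

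One twisted step maps a holomorphic function bounded by $1$ on $S_{\theta r}^\Bil$ to a function bounded by $e^{CN}$. This bound holds on $S_r^\Bil$ if the frequency is at most $\Delta$, and on $\T^\Bil$ for every frequency. The remainder (\ref{eq:tail}) thus contributes at most $(2\Delta+1)^{QK}e^{CNK-cN^3}\leq e^{-N}$. In both cases we obtain
\begin{equation}\label{eq:representation}
\widehat{\Lil v_{t-1}}(\cdot,\eta)=\int\Til w_0\dd\mathsf m+\mathrm{Err}.
\end{equation}
Here $\mathsf m$ is a complex measure on admissible terms with last frequency $\eta$, of total variation at most $6(2\Delta+1)^{QK}=\exp(O(\log^2\Delta))$. We have $|\mathrm{Err}|\leq e^{-N}$ on $\T^\Bil$, and also on $S_r^\Bil$ if $|\eta|\leq\Delta$.

Apply Proposition \ref{prop:twist} to (\ref{eq:representation}). Its last claim gives $|v_t|\leq(2\Delta+1)^QBe^{CN}\leq e^{N^2}$ for $x\in S_r^\Bil$, which is (b). Its second claim gives (d), because mixtures of $0$-regular densities are $0$-regular. Its first claim gives, for all $\eta\in\Z^\Hil$,
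\begin{equation}\label{eq:allmodes}
\|\widehat{\Lil v_{t-1}}(\cdot,\eta)\|_1\leq B\exp\big(-c\min\{|\eta|^2/\Delta,\Delta\}\big),
\end{equation}
which contains (c).

\textbf{III. The truncation error.} Let $g:=\Lil v_{t-1}$, and let $\mathcal F$ be the Fej\'er mean of order $R$ in the variables $z$. Lemma \ref{lem:modulus} and Step I give $\|g-\mathcal Fg\|_1\leq N^CR^{-c}$. Also $\|\Pi\|_{L^1\to L^1}\leq(2\Delta+1)^Q$. Using (\ref{eq:allmodes}) for $\Delta<|\eta|\leq R$, we obtain
\[
\|(1-\Pi)g\|_1\leq\|\mathcal F(1-\Pi)g\|_1+\|(1-\Pi)(g-\mathcal Fg)\|_1
\leq(2R+1)^QBe^{-c\Delta}+N^{C}R^{-c}.
\]
With $R=\lceil e^{c\Delta/(2Q)}\rceil$, the right side is at most $e^{-2c_1\Delta}$ for a suitable $c_1>0$. Since $\|u_t-v_t\|_1\leq\|u_{t-1}-v_{t-1}\|_1+\|(1-\Pi)g\|_1$, item (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Define the bad set $\mathsf B_\varepsilon\subset\T^\Bil$ by the condition that
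\[
\Big|\sum_{j\in\Nil_i\cap\Bil}\bar h_i(\zeta,x_j)\Big|>\Delta\varepsilon/2\qquad\text{for some node $i$ and some }\zeta\in\Delta^{-1}\Z/\Z .
\]
Omitting the hubs from the sum defining $\xi_i^t$, and rounding its first argument to the grid, changes $\xi_i^t$ by $O(1/\Delta)$. So $\max_i|\xi_i^t|>\varepsilon$ implies that the bulk lies in $\mathsf B_\varepsilon$ at time $t$.

Since $\varepsilon\geq C\gamma$, Lemma \ref{lem:bad} shows that every $0$-regular probability density gives $\mathsf B_\varepsilon$ mass at most $2N\Delta e^{-c\Delta\varepsilon^2}$. This covers $t=0$. For $t\geq1$, Proposition \ref{prop:induction}(a,d) gives
\[
\Prob\{\max_i|\xi_i^t|>\varepsilon\}\leq e^{-c_1\Delta}+e^{-N}+2N\Delta Be^{-c\Delta\varepsilon^2}.
\]
As $C\Delta^{-1/2}\log\Delta\leq\varepsilon\leq1$ with $C$ large, the claim follows after decreasing $c$.
\end{proof}

\section{Examples}\label{sec:examples}

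\subsection{Coupling functions satisfying non-degeneracy}

\begin{prop}\label{prop:generic}
\begin{enumerate}
\item[(a)] Let $f(x)=dx$. Suppose that for every $z$ the function $h(z,\cdot)$ is non-constant and has no non-zero Fourier frequency divisible by $d$. Then $h$ is non-degenerate.
\item[(b)] For every $f$, non-degeneracy is $C^1$-open. Every analytic $h$ is a limit of non-degenerate analytic functions, uniformly on some complex neighborhood of $\T^2$.
\end{enumerate}
\end{prop}

\begin{proof}
For sequences as in Definition \ref{def:nondeg}, let $g_h:=\sum_{n\geq1}\tau_nP^{n-1}\bar h(z_n,\cdot)$. If they exhibit degeneracy, normalize the $\psi_n$ to have $m$-mean zero. The series then telescopes, and by (\ref{eq:gap}),
\begin{equation}\label{eq:telescope}
g_h=\psi_0\circ f .
\end{equation}
In case (a) we have $P\bar h(z,\cdot)=0$. So $g_h=\bar h(z_1,\cdot)\neq0$ while $\psi_0=Pg_h=0$, which contradicts (\ref{eq:telescope}).

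For openness, recall from the proof of Lemma \ref{lem:uni} that a non-degenerate $h$ has $\sup_u|D(u+1)-D(u)|\geq c_*$ for all sequences. This persists, with $c_*/2$, under $C^1$-small changes of $h$.

For density, let $\mathsf Eg:=(Pg)\circ f$. This is the orthogonal projection of $L^2(m)$ onto the functions of $f$. The norms of $(1-\mathsf E)e^{2\pi\ii ly}$ do not tend to zero as $l\to\infty$. Otherwise the injective function $e^{2\pi\ii y}=e^{2\pi\ii(l+1)y}e^{-2\pi\ii ly}$ would be a function of $f$. So for infinitely many $l$ there is $e_l\in\{\cos2\pi ly,\sin2\pi ly\}$ such that $\phi_l:=(1-\mathsf E)e_l$ has norm at least $c$. Note that $P\phi_l=0$.

By (\ref{eq:single}), the functions $P^n\bar h(z,\cdot)$ are uniformly bounded on a strip. By (\ref{eq:gap}) and the three lines theorem, they decay exponentially on a narrower strip. So the functions $(1-\mathsf E)g_h$ are uniformly bounded on a strip, and
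\[
|\langle g_h,\phi_l\rangle|=|\langle(1-\mathsf E)g_h,e_l\rangle|\leq Ce^{-2al}
\]
for some $a>0$ and all sequences. Put $h^{(l)}(x,y):=h(x,y)+e^{-al}\phi_l(y)$. Then $g_{h^{(l)}}=g_h+e^{-al}\phi_l$. For large $l$ this is never orthogonal to $\phi_l$, so (\ref{eq:telescope}) fails and $h^{(l)}$ is non-degenerate. Finally $|\phi_l|\leq Ce^{C\rho'l}$ on $S_{\rho'}$ for small $\rho'$, so $h^{(l)}\to h$ on a narrow strip.
\end{proof}

\subsection{The random power-law graph is locally star-like}

\begin{prop}\label{prop:graph}
For every $\kappa\in(0,1)$ there is $Q$ such that, with probability tending to one, the graph of subsection \ref{sec:PL} is $(\kappa,Q)$-locally star-like and satisfies
\[
\Delta\asymp N^{1/(\beta-1)},\qquad\gamma\leq C\Delta^{-\min\{1,\beta-2\}}\log\Delta .
\]
\end{prop}

\begin{proof}
All assertions hold with probability tending to one, and the constants now depend on the weights. Put $\Delta_*:=N^{1/(\beta-1)}=o(N)$. We have $\sum_lw_l\asymp N$, and $w_j\asymp1$ for $j>N/2$.

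\textbf{I.} Chernoff bounds give $k_i\leq2w_i+C\log N$ for all $i$, and $k_1\geq c\Delta_*$. So $\Delta\asymp\Delta_*$, and $\Hil\subset\{1,\dots,M\}$ for a constant $M=M(\kappa)$.

\textbf{II.} First reveal the edges among the nodes $M+1,\dots,N$. Each $j>N/2$ is isolated in this graph with probability at least $c$, since $\sum_lp_{jl}\leq C$ and $\max_lp_{jl}\to0$. Two such events have covariance $O(1/N)$. By Chebyshev's inequality, at least $cN$ of these nodes are isolated.

Now reveal the other edges. For fixed $i\leq M$, each of the isolated nodes independently acquires $i$ as its only neighbor with probability at least $c\Delta_*/N$. So every hub has at least $c\Delta$ neighbors of degree one.

\textbf{III.} By Step I, $\sum_{j\in\Nil_i}k_j\leq2\sum_jA_{ij}w_j+C\Delta_*\log N$. The last sum has independent terms bounded by $C\Delta_*$. Its mean is at most
\[
C\Delta_*N^{-1}\sum_jw_j^2\leq C\Delta_*^{1+\max\{0,3-\beta\}}\log N .
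\]
By Chernoff bounds, for all $i$ it is at most twice its mean plus $C\Delta_*\log N$. Dividing by $\Delta^2$ gives the bound on $\gamma$.
\end{proof}

\subsection{A star with an attracting periodic orbit}
\begin{proof}[Proof of Theorem B]
\textbf{I. The leaves.} Place the leaves at the points $p_j:=2^j/(2^L-1)$, $j\in\Z/L\Z$. Doubling permutes these points cyclically. Without feedback, the fluctuation is therefore the constant
\[
\bar\xi:=\frac1{4L}\sum_j\cos2\pi p_j ,
\]
which tends to $\frac14$ as $L\to\infty$. Let $c_j:=-\frac{\pi}{2L}\sin2\pi p_j$. We claim that, for large $L$,
\begin{equation}\label{eq:observable}
\sum_jc_j\omega^{-j}\neq0\qquad\text{whenever }\omega^L=1 .
\end{equation}
Indeed, putting $j=L-n$ shows that $\sum_j\omega^{-j}\sin2\pi p_j$ differs by $o(1)$, uniformly in $\omega$, from $\Sigma(\omega):=\sum_{n\geq2}a_n\omega^n$, where $a_n=\sin(2\pi2^{-n})$. The $a_n$ are positive and strictly decreasing. Hence $\Sigma(1)>0$, and
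\[
(1-\omega)\omega^{-2}\Sigma(\omega)=a_2-\sum_{n\geq3}(a_{n-1}-a_n)\omega^{n-2}
\]
vanishes on the unit circle only at $\omega=1$. So $\Sigma$ has no zero on the circle, which proves (\ref{eq:observable}). We fix such an $L$ with $\bar\xi>\frac15$.

\textbf{II. The hub.} In the coordinate $w=z-\frac38$, the hub map is
\[
g(w)=2w+4\sin2\pi w+\vartheta',\qquad\vartheta'\equiv\vartheta+\bar\xi+\tfrac38\pmod 1 .
\]
It has a critical point $w_0\in(0.25,0.27)$, independent of $\vartheta'$. On $I_0:=[-\frac1{12},\frac1{12}]$ and $I_1:=[\frac5{12},\frac7{12}]$ we have $|g'|>19$. For $|\vartheta'|\leq1$, the lift satisfies $g(I_0)\supset I_0\cup I_1$ and $g(I_1)\ni w_0+1$.

Let $T\equiv1\pmod L$ be large. Define $w_{T-1}\in I_1$ by $g(w_{T-1})=w_0+1$, and $w_t\in I_0$ by $g(w_t)=w_{t+1}$ for $1\leq t\leq T-2$. These points depend continuously on $\vartheta'$. As $\vartheta'$ runs through $[-1,1]$, the quantity $g(w_0)-w_1$ varies by more than $1$, so it is an integer for some $\vartheta'$. This fixes $\vartheta$.

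The points $z_t:=w_t+\frac38$ now form a periodic orbit. The derivatives $\lambda_t:=g'(w_t)$ satisfy $\lambda_0=0$ and $|\lambda_t|>19$ for $1\le t<T$.

\textbf{III. The feedback.} Define
\[
\zeta(z):=\frac{\sin2\pi(z-z_{T-1})}{2\pi}\prod_{t=0}^{T-2}\frac{\sin^2\pi(z-z_t)}{\sin^2\pi(z_{T-1}-z_t)} .
\]
This trigonometric polynomial vanishes at every $z_t$. Its derivative is $1$ at $z_{T-1}$ and $0$ at the other $z_t$. On $S_{1/4}$, each numerator in the product is at most $\cosh^2(\pi/4)<2$ in modulus. The denominators are at least $\frac34$ for $t\geq1$, and bounded below for $t=0$. So $|\zeta|\leq C3^T$ on $S_{1/4}$.

Given $b\in\R^L$, choose a real trigonometric polynomial $P_b$, depending linearly on $b$ and not on $T$, with $P_b(p_j)=b_{j+1}$. Put $h_*(x,z):=LP_b(x)\zeta(z)$. This feedback vanishes along the orbit constructed above, which therefore remains an orbit of the network and returns after $LT$ steps.

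\textbf{IV. Pole placement.} In the linearized dynamics, let $y(t)$ be the displacement of the hub, and let $e_j(t)$ be that of the leaf located at $p_j$ at time $t$. With the cyclic shift $(Se)_{j+1}=e_j$, we have for $0\leq t<T$
\[
y(t+1)=\lambda_ty(t)+\sum_jc_je_j(t),\qquad e(t+1)=2Se(t)+\zeta'(z_t)\,y(t)\,b .
\]
Since $\lambda_0=0$, the vector $(y(T),e(T))$ depends only on $e(0)$. Write $y(T-1)=\ell(e(0))$. The linear functional $\ell$ does not depend on $b$, and since $S^T=S$,
\[
e(T)=(2^TS+b\,\ell)\,e(0).
\]
For $\omega^L=1$, the vector $e^\omega:=(\omega^{-j})_j$ satisfies $Se^\omega=\omega e^\omega$ and
\[
\ell(e^\omega)=\lambda_1\cdots\lambda_{T-2}\Big(\sum_jc_j\omega^{-j}\Big)\sum_{t=0}^{T-2}\frac{(2\omega)^t}{\lambda_1\cdots\lambda_t}.
\]
The last sum has modulus at least $\frac{15}{17}$. By (\ref{eq:observable}), $|\ell(e^\omega)|\geq19^T/C_L$, with $C_L$ independent of $T$. Choose
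\[
b:=-\frac{2^T}{L}\sum_{\omega^L=1}\frac{\omega\,e^\omega}{\ell(e^\omega)} .
\]
This vector is real, because the terms for $\omega$ and $\bar\omega$ are conjugate. The determinant formula for a rank-one perturbation gives
\[
\det(s-S-2^{-T}b\,\ell)=(s^L-1)\Big(1+\frac1L\sum_{\omega^L=1}\frac{\omega}{s-\omega}\Big)=s^L .
\]
So the linearized $T$-step map is nilpotent. Its $L$-th power is the derivative of the return map, hence the orbit is attracting. All trajectories starting close enough to it have $\xi^t\in(\frac15,\frac13)$ for all $t$. Moreover $|h_*|\leq C_L'(6/19)^T$ on $S_{1/4}^2$, which is less than $\delta$ for large $T$.

\textbf{V. A single coupling function.} For large $L$ the leaves lie in $[0,0.26]\cup[0.5,0.51]$, while the hub lies in $[0.29,0.46]\cup[0.62,0.96]$. Fix $\varphi\in C^\infty(\T)$ equal to $0$ near the first set and to $1$ near the second. The common coupling function $\varphi(x)h_\vartheta(x,y)+(1-\varphi(x))h_*(x,y)$ produces the same dynamics and the same fluctuation near the orbit. For $\delta\leq1$, its derivatives are bounded independently of $L$ by Cauchy's estimates.
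\end{proof}

\appendix
\section{Gaussian fluctuations and proofs of Theorems A, C}\label{sec:appendix}
The factor $B$ in Proposition \ref{prop:induction} is harmless for tail bounds but too large for a central limit theorem. To remove it, we use item (c) of that proposition to add genuine noise to the hubs at small cost, and then switch off the feedback.

\begin{lemma}[The feedback is negligible]\label{lem:feedback}
If $w$ is a $\varpi$-regular probability density, then
\[
\|\Lil_zw-\Lil_0w\|_1\leq C(\Delta^{-1/2}+\gamma+\varpi),\qquad z\in\T^\Hil .
\]
\end{lemma}

\begin{proof}
For $i\in\Hil$ we have $\partial_{z_i}\Lil_zw=-\Lil_z\,\mathrm{div}(wV)$, where $V:=(DF_z)^{-1}\partial_{z_i}F_z$. It suffices to bound the $L^1(w)$ norm of
\[
\frac{\mathrm{div}(wV)}{w}=\sum_{j\in\Bil}\frac{\partial_j(m(x_j)V_j)}{m(x_j)}+\sum_{j\in\Bil}V_j\,\partial_j\log\frac w\mu .
\]
Write $V=V^0+V^1$, with $V_j^0:=\Delta^{-1}A_{ji}\partial_2h_j(x_j,z_i)/f'(x_j)$. By Lemma \ref{lem:inverse}(a),
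\[
\sum_{l\in\Bil}\sup_{S_r^\Bil}|V_l^1|\leq C\Delta^{-1}\sum_{j\in\Nil_i\cap\Bil}\sum_{l\in\Bil}E_{lj}\leq C\gamma .
\]
By Cauchy's estimate, $V^1$ therefore contributes $O(\gamma)$ to both sums. By (\ref{eq:regular}), $V^0$ contributes $O(\gamma+\varpi)$ to the second sum. Its contribution to the first sum has the form $\Delta^{-1}\sum_{j\in\Nil_i\cap\Bil}\phi_j(x_j)$, with bounded $\phi_j$ of $m$-mean zero. By Lemma \ref{lem:bad}, this has $L^1(w)$ norm $O(\Delta^{-1/2}+\gamma+\varpi)$.
\end{proof}

\begin{prop}\label{prop:chaos}
For $t\leq e^{c_1\Delta}$, the density of the bulk at time $t$ is within $C(\Delta^{-1/4}+\gamma)\log^2\Delta$, in $L^1$, of a $0$-regular probability density.
\end{prop}

\begin{proof}
Let $\sigma:=\Delta^{-3/4}$. Let $\varrho$ be the periodization of the probability density proportional to $\prod_{i\in\Hil}\mathrm{sech}(z_i/\sigma)$. Its first absolute moment is $O(\sigma)$, and $|\nabla\log\varrho|\leq1/\sigma$. Let $\Sil$ denote convolution with $\varrho$ in $z$.

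Let $1\leq s\leq t$. By Proposition \ref{prop:induction}(a,c), $u_s$ is within $1/\Delta$ of a function whose frequencies in $z$ are at most $C\Delta^{1/2}\log\Delta$. Bernstein's inequality gives the first bound below. The second follows from Proposition \ref{prop:induction}(a,b), (\ref{eq:tail}) and (\ref{eq:bump}):
\begin{equation}\label{eq:smooth}
\|\Sil u_s-u_s\|_1\leq C\Delta^{-1/4}\log\Delta,\qquad\|\chi*u_s-u_s\|_1\leq C/N .
\end{equation}
If $t>2K$, put $t_0:=t-2K$, $t_1:=t-K$ and $\tilde u_{t_0}:=\chi*u_{t_0}$. Otherwise put $t_0=t_1:=0$ and $\tilde u_0:=u_0$. Define probability densities by $\tilde u_{s+1}:=\Sil\Lil\tilde u_s$. By (\ref{eq:smooth}),
\begin{equation}\label{eq:noisy}
\|\tilde u_s-u_s\|_1\leq C\Delta^{-1/4}\log^2\Delta,\qquad t_0\leq s\leq t .
\end{equation}
Explicitly,
\[
\tilde u_{s+1}(\cdot,z')=\int\Lil_z\big[\varrho(z'-Z_z)\,\tilde u_s(\cdot,z)\big]\dd z .
\]
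So each $\tilde u_s(\cdot,z)$ is a positive combination of functions of the form (\ref{eq:recursion}), started from bumps or from $\mu$. The partial derivatives of their potentials are at most $\varpi:=C/(\sigma\Delta)=C\Delta^{-1/4}$. By Lemma \ref{lem:relax}, $\tilde u_s(\cdot,z)$ is $\varpi$-regular for $s\geq t_1$.

The marginals $\pi_s:=\int\tilde u_s(\cdot,z)\dd z$ satisfy $\pi_{s+1}=\int\Lil_z\tilde u_s(\cdot,z)\dd z$. Lemma \ref{lem:feedback} therefore gives
\[
\|\pi_t-\Lil_0^{t-t_1}\pi_{t_1}\|_1\leq CK(\Delta^{-1/4}+\gamma).
\]
If $t_1=0$, then $\pi_{t_1}=\mu$. Otherwise $t-t_1=K$, and by (\ref{eq:smooth}--\ref{eq:noisy}) we may replace $\pi_{t_1}$ by the marginal of $\chi*u_{t_1}$, which is a mixture of bumps. In both cases Lemma \ref{lem:relax} shows that the image under $\Lil_0^{t-t_1}$ is $0$-regular. We conclude by (\ref{eq:noisy}) with $s=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
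Put $a:=\Delta^{1/2}\gamma$. Since $\Delta^{-1}\leq\gamma\leq1$, we have $\Delta^{-1/4}+\gamma\leq2\sqrt a$. By Proposition \ref{prop:chaos}, we may thus assume that the bulk has a $0$-regular density. Use the coupling of Lemma \ref{lem:bad}, and replace the at most $Q$ hubs in $\Nil_i$ by independent variables of law $m$. The normalized sum then differs from a normalized sum of $k_i$ independent copies of $\phi$ by at most $C_\phi a$ in mean. By Markov's inequality, the difference exceeds $\sqrt a$ with probability at most $C_\phi\sqrt a$. The Berry--Esseen theorem for the independent sum completes the proof.
\end{proof}

\subsection{Proof of Theorem A}
For large $L$, the star is $(\kappa,2)$-locally star-like with $\Delta=L$ and $\gamma=1/L$. Apply Theorem \ref{thm:main} with $\Kil=\{\alpha h\}$, and let $c$ be half of the constant there. Item (i) follows from Markov's inequality for the frequency, and item (ii) from a union bound over the window. In item (iii), non-degeneracy implies $\varsigma>0$, and we apply Theorem \ref{thm:main} (ii) to $(\phi-\int\phi\dd m)/\varsigma$. \qed

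\subsection{Proof of Theorem C}
Take $\kappa$ from Theorem \ref{thm:main} for the coupling function $\alpha h$, and then $Q\geq1/c_{\rm hub}$ from Proposition \ref{prop:graph}. The bound on $\gamma$ gives
\[
\gamma+\Delta^{-1/2}\log\Delta\leq C\Delta^{-\min\{1/2,\beta-2\}}\log\Delta,\qquad
\Delta^{1/4}\gamma^{1/2}\leq C\Delta^{-\min\{1,2\beta-5\}/4}\log\Delta .
\]
The three items now follow as for Theorem A. \qed

\end{document}
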